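\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bF}{\mathbf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\MRto}{\xrightarrow[\text{MR}]{}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem{innerreplemma}{Lemma}
\newenvironment{replemma}[1]
  {\renewcommand\theinnerreplemma{#1}\innerreplemma}
  {\endinnerreplemma}

\title{Ramsey sets are canonically Ramsey on nearcircumspheres}
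\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set \(A\) is \emph{canonically Ramsey} if every colouring of a Euclidean space of high enough dimension, with no bound on the number of colours, has a monochromatic or rainbow copy of \(A\). Randall Shaw proved this for products of simplices, and Sagdeev has since proved it for all Ramsey sets. We show that for every Ramsey set \(A\) the conclusion already holds on high-dimensional spheres of any radius greater than the circumradius of \(A\), and that it is witnessed there by a finite set which is itself Ramsey. The condition on the radius is sharp. The result is new even for finite colourings, where it proves Graham's conjecture that Ramsey sets are sphere-Ramsey, with the best possible range of radii.
\end{abstract}

\section{Introduction}
A \emph{configuration} is a finite nonempty subset of a Euclidean space, and a \emph{copy} always means a congruent copy. We write \(C\xto{r}A\) if each \(r\)-colouring of \(C\) is constant on some copy of \(A\), and call \(A\) \emph{Ramsey} if for each \(r\) we have \(\R^n\xto{r}A\) for some \(n\). Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{egmrss} proved that products of Ramsey sets are Ramsey, and that every Ramsey set \(A\) lies on a sphere. The least radius of such a sphere is the \emph{circumradius} \(\rho(A)\). P\'alv\"olgyi \cite{heptagon} recently found a spherical set that is not Ramsey, and OpenAI \cite{openai} then characterised the Ramsey sets by an algebraic condition, which we recall in Section \ref{sec:overview}.

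When the number of colours is unrestricted, we must also accept \emph{rainbow} copies, whose points have distinct colours. We write
\[C\MRto(A,B)\]
if each colouring of \(C\) has a monochromatic copy of \(A\) or a rainbow copy of \(B\), and we call \(C\) a \emph{witness}. The set \(A\) is \emph{canonically Ramsey} if \(\R^n\MRto(A,A)\) for some \(n\).

The study of this property began with Mao, Ozeki, and Wang \cite{mow}. It was established for hypercubes by Geh\'er, Sagdeev, and T\'oth \cite{gst}, for triangles and rectangles by Fang, Ge, Shu, Xu, Xu, and Yang \cite{fang}, and for simplices by Ge, Shu, Xu, and Yu \cite{gsxy}. Randall Shaw \cite{products} proved it for all products of simplices, with a witness that is again a product of simplices, and then for regular polygons of prime order \cite{pentagon}. Most recently, Sagdeev \cite{sagdeev} showed that \(\R^n\MRto(A,B)\) for large \(n\) whenever \(A\) and \(B\) are both Ramsey. He remarks that it seems possible to deduce from \cite{openai} that witnesses can be taken to be Ramsey, but does not pursue this. He also points out that it would imply Graham's conjecture \cite[Conjecture 11.3.5]{graham} that Ramsey sets are \emph{sphere-Ramsey}: for each \(r\), some sphere \(S\) has \(S\xto{r}A\).

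In that conjecture the radius of \(S\) may grow with \(r\). The strongest form one can ask for in general is that \(A\) be \emph{nearcircumsphere-Ramsey}, meaning that every radius greater than \(\rho(A)\) works for every \(r\), once the dimension is large. This was proved for pairs of points by Graham \cite{graham83} and Lov\'asz \cite{lovasz83}, for simplices by Matou\v{s}ek and R\"odl \cite{mr}, and for sets with a soluble transitive group of isometries by P\'alv\"olgyi \cite{ncs}, who suggests that it might hold for all Ramsey sets. Our theorem gives all of these properties at once.

\begin{theorem}\label{thm:main}
Let \(A\) be a Ramsey set and \(B\) any configuration. Then some configuration \(C\) has \(C\MRto(A,B)\). If \(B\) is spherical, then for every \(R>\max\{\rho(A),\rho(B)\}\) we may take \(C\) to lie on a sphere of radius \(R\). If \(B\) is Ramsey, we may in addition take \(C\) to be Ramsey.
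\end{theorem}

Most of the work goes into the case of finite colourings.

\begin{theorem}\label{thm:finite}
Let \(A\) be a Ramsey set, let \(r\geq1\), and let \(R>\rho(A)\). Then there is a Ramsey set \(C\) on a sphere of radius \(R\) such that \(C\xto{r}A\).
\end{theorem}

Thus the Ramsey, sphere-Ramsey, and nearcircumsphere-Ramsey sets are the same.

None of the hypotheses in Theorem \ref{thm:main} can be dropped. If \(|B|>r\), then \(C\MRto(A,B)\) implies \(C\xto{r}A\), so the first assertion characterises the Ramsey sets \(A\). If \(|A|,|B|\geq2\), the constant and injective colourings show that \(C\) contains copies of both \(A\) and \(B\). Hence the assumptions on \(B\) are necessary, as is \(R\geq\max\{\rho(A),\rho(B)\}\). Finally, suppose that \(|A|\geq2\) and that the circumcentre of \(A\) lies in its convex hull, and colour the sphere of radius \(\rho(A)\) about the origin by the sign of the first nonzero coordinate. Every copy of \(A\) on this sphere has the origin in its convex hull, and so is not monochromatic, while no set of three points is rainbow.

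The proof has three stages. It was shown in \cite{openai} that if \(A\) is Ramsey, then a very small scaled copy of \(A\) can be turned into a full-size copy by permuting the coordinates of each point separately. Our first stage, and the main new ingredient, shows that the scale can be changed using only permutations from a \emph{\(2\)-group}. This matters because a colouring can be made invariant under a \(2\)-group while wasting almost none of the radius.

In the second stage we find a tiny monochromatic scaled copy of \(A\) by the Hales--Jewett theorem, and enlarge it through a long sequence of such changes. This proves Theorem \ref{thm:finite}. In the third stage we deduce Theorem \ref{thm:main}, by showing that a colouring with no rainbow \(B\) must, on a suitable product, ignore almost all of the factors.

\section{Overview}\label{sec:overview}

We begin with the results that we quote. A \emph{line} in \(A^n\) is a map \(\ell=(\ell_1,\dots,\ell_n):A\to A^n\) in which each \(\ell_i\) is the identity or a constant, and at least one is the identity.

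\begin{theorem}[\cite{hj}]\label{thm:hj}
For any finite set \(A\) and any \(r\), there is an \(n\) such that every \(r\)-colouring of \(A^n\) is constant on the image of some line.
\end{theorem}

\begin{theorem}[\cite{lovasz78}]\label{thm:kneser}
Every \(r\)-colouring of the \(k\)-subsets of a set of size \(2k+r-1\) gives the same colour to two disjoint sets.
\end{theorem}

Let \(A\) affinely span \(\R^d\), and let \(\Lambda\) be the space of real affine functions on \(\R^d\). Let \(\T\) be the commutative ring \(\R\otimes_\Q\R\), and write \(c\mapsto\overline c\) for the homomorphism \(\T\to\R\) sending \(x\otimes y\) to \(xy\). An element \(E=\sum f_i\otimes g_i\) of \(\Lambda\otimes_\Q\Lambda\) has values \(E(a,b)=\sum f_i(a)\otimes g_i(b)\) in \(\T\), and gives a real bi-affine form \(\overline E(a,b)=\sum f_i(a)g_i(b)\). We call a real bi-affine form \emph{positive definite} if it equals \(y(a)\cdot y(b)\), where \(y=(y_0,\dots,y_d)\) is a basis of \(\Lambda\) over \(\R\). For example, \(a\cdot b+c\) is positive definite when \(c>0\).

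\begin{theorem}[{\cite[Theorem 1.1 and Proposition 2.1]{openai}}]\label{thm:criterion}
The set \(A\) is Ramsey if and only if there is a symmetric \(P\in\Lambda\otimes_\Q\Lambda\) such that \(P(a,a)=0\) for all \(a\in A\), and the bilinear part of \(\overline P(a,b)\) is \(a\cdot b\).
\end{theorem}

We call \(P\) a \emph{certificate}. We always put the circumcentre of a Ramsey set at the origin, and then \(\overline P(a,b)=a\cdot b-\rho(A)^2\). By a \emph{tensor norm} on \(\R^N\) we mean a function
\[H(x)=\sum_{k,l}H_{kl}\,(x_k\otimes x_l),\qquad H_{kl}\in\T,\]
for which \((\overline{H_{kl}})\) is the identity matrix. Note that \(\overline{H(x)}=|x|^2\), and that \(H(\lambda x)=(\lambda\otimes\lambda)H(x)\) for real \(\lambda\).

\begin{observation}\label{obs:norm}
\textup{(i)} A configuration on which some tensor norm is constant is Ramsey.

\textup{(ii)} Let \(A\) have certificate \(P\), let \(E\in\Lambda\otimes_\Q\Lambda\), and let \(y\) be a basis of \(\Lambda\) over \(\R\). If \(\overline E(a,b)+y(a)\cdot y(b)=t\overline P(a,b)+c\) identically, for some reals \(t,c\), then there is a tensor norm \(H\) such that \(E(a,a)+H(y(a))\) is constant on \(A\).
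\end{observation}
\begin{proof}
For (i), regard the coordinates \(x_k\) as affine functions on the affine span of the configuration. Subtracting the constant value of \(H\) from \(\sum H_{kl}(x_k\otimes x_l)\) and symmetrising gives a certificate. For (ii), note that \(\Lambda\otimes_\Q\Lambda\) is a free \(\T\)-module with basis \(y_k\otimes y_l\). Take the \(H_{kl}\) to be the coefficients of \((t\otimes1)P+c\otimes1-E\) in this basis.
\end{proof}

It will be convenient to describe a copy of \(A\) one coordinate at a time. Given an alphabet \(\Sigma\), a \emph{column} is a function \(A\to\Sigma\), and a \emph{word} is a sequence \(w=(f_1,\dots,f_N)\) of columns. Its \emph{rows} are the points \(w(a)=(f_1(a),\dots,f_N(a))\) of \(\Sigma^N\), and it is \emph{monochromatic} if they all have the same colour. Its \emph{type} is the probability measure \(\frac1N\sum_j[f_j]\), where \([f]\) is the unit mass at \(f\). We regard the elements of \(\Lambda\) as real-valued columns. For a finitely supported rational signed measure \(\nu\) on \(\Lambda\), we put
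\[T(\nu)=\sum_f\nu(f)\,f\otimes f,\qquad G(\nu)=\overline{T(\nu)}.\]
Thus a word of type \(\nu\) and length \(N\) has \(w(a)\cdot w(b)=N\,G(\nu)(a,b)\).

A \emph{move} is a pair \((X,Y)\) of words of the same length \(K\) for which there is a \(2\)-group \(\Gamma\) of permutations of the \(K\) positions such that, for every \(a\in A\), the rows \(X(a)\) and \(Y(a)\) lie in the same \(\Gamma\)-orbit. Its \emph{displacement} is \(\sum_k[X_k]-\sum_k[Y_k]\). Exchanging \(X\) and \(Y\) gives another move. For columns in \(\Lambda\), so does applying a map \(f\mapsto g+\lambda f\), with \(g\in\Lambda\) and \(\lambda\in\R\), to every column.

The argument rests on five lemmas. The first says that moves can realise any certificate.

\begin{lemma}\label{lem:moves}
Let \(P\in\Lambda\otimes_\Q\Lambda\) be symmetric, with \(P(a,a)=0\) for all \(a\in A\). Then there is a rational combination \(D\) of displacements of moves such that \(T(D)=P\).
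\end{lemma}

With arbitrary permutations in place of a \(2\)-group, this is the finite lattice identity of \cite[Section 3]{openai}. To obtain a \(2\)-group, we note that an application of the Cauchy--Schwarz inequality to a system of linear forms corresponds to taking a wreath product with a group of order two. We therefore need a proof by repeated Cauchy--Schwarz, of the kind developed by Manners \cite{manners} for the true complexity problem. We borrow his idea of \emph{stashing}, in which one copy of a system is carried along while the other is manipulated, though we do not use his results.

The second lemma makes a colouring invariant under a \(2\)-group at almost no cost.

\begin{lemma}\label{lem:kriz}
Let a finite \(2\)-group \(\Gamma\) act on a finite set \(\Omega\). For all \(r,n\) and \(\eps>0\), there are \(N,e\) with \(ne\geq(1-\eps)N\) such that every \(r\)-colouring \(\chi\) of \(\Omega^N\) admits a map \(\phi:\Omega^n\to\Omega^N\) with the following properties. For each \(i\in[n]\), exactly \(e\) coordinates of \(\phi\) are of the form \(x\mapsto\gamma x_i\) with \(\gamma\in\Gamma\), and the remaining \(N-ne\) coordinates are constant. Moreover, \(\chi(\phi(x))\) depends only on the orbits of \(x_1,\dots,x_n\).
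\end{lemma}

This is the simplest case of P\'alv\"olgyi's refinement \cite{ncs} of an argument of K\v{r}\'i\v{z} \cite{kriz}. We include a proof in order to have it in exactly this form.

We next show that moves may be applied many times over, even though together they need not generate a \(2\)-group. Let \(\Sigma\) be finite. A word has \emph{type \(\nu\) up to \(\lambda\)} if its type minus \(\lambda\nu\) is a nonnegative measure supported on constant columns. A list \(\nu_1,\dots,\nu_J\) of rational probability measures on columns is \emph{\(r\)-unavoidable} if for every \(\eps>0\) there are \(N\) and a rational \(\lambda\in[1-\eps,1]\) such that every \(r\)-colouring of \(\Sigma^N\) has a monochromatic word of type \(\nu_j\) up to \(\lambda\), for some \(j\).

\begin{lemma}\label{lem:transport}
Let \(\nu_1,\dots,\nu_J\) be \(r\)-unavoidable. For each \(j\), let \(\delta_j\) be a rational combination of displacements of moves, all of whose columns have positive mass under both \(\nu_j\) and \(\nu_j+\delta_j\). Then \(\nu_1+\delta_1,\dots,\nu_J+\delta_J\) is \(r\)-unavoidable.
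\end{lemma}

To use this, we need a type that describes a tiny scaled copy of \(A\) on a sphere of radius close to \(\rho(A)\), and that contains enough columns for us to enlarge it to full size. We construct one by adapting the Gaussian smoothing of \cite[Section 4]{openai}. A measure is \emph{even} if it is invariant under \(f\mapsto-f\), and \(*\) denotes convolution.

\begin{lemma}\label{lem:gauss}
Let \(A\) have certificate \(P\), with \(|A|\geq2\), and let \(R_1>\rho(A)\) and \(\eta>0\). There are even, finitely supported, rational probability measures \(\nu_0,\nu_1\) on \(\Lambda\), and a rational combination \(\delta\) of displacements of moves, such that:
\begin{enumerate}
\item[\textup{(a)}] \(\nu_1\) is supported on constants, \(G(\nu_1)<R_1^2\), and \(G(\nu_0)(a,a)<\eta\) for all \(a\in A\);
\item[\textup{(b)}] \(T(\delta)=tP\) for some rational \(t>1\);
\item[\textup{(c)}] all columns of these moves have positive mass under both \(\nu_1*\nu_0\) and \(\nu_1*\nu_0+\delta\).
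\end{enumerate}
\end{lemma}

Together with Theorem \ref{thm:hj}, these four lemmas give Theorem \ref{thm:finite}. The last lemma is used to pass to Theorem \ref{thm:main}. If \(\cG\) is a finite bipartite multigraph with edge set \(\cF\), then each element of \(\cF^n\) is an edge joining an \(n\)-tuple of left vertices to an \(n\)-tuple of right vertices.

\begin{lemma}\label{lem:component}
For every such \(\cG\) and every \(c>0\), there is an integer \(K\) with the following property. For every \(n\), each \(E\subset\cF^n\) with \(|E|\geq c|\cF|^n\) contains an edge \(\bF=(F_1,\dots,F_n)\) such that, for all but at most \(K\) indices \(i\), every right vertex in the component of \(F_i\) in \(\cG\) is the \(i\)th coordinate of some right vertex in the component of \(\bF\) in \(E\).
\end{lemma}

We will apply this with edges standing for pairs of points of equal colour in copies of \(B\). A large component then lets us erase almost any coordinate of a point without changing its colour.

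\section{Five important lemmas}

\subsection{Constructing moves}

We first set up the Cauchy--Schwarz formalism. All linear algebra in this subsection is over \(\Q\), and spaces may have infinite dimension. A \emph{system} consists of a vector space \(W\), a finite list of linear maps on \(W\) called \emph{projections}, and a quadratic form \(q:W\to\Q\). A \emph{resolution} of it consists of a finite set \(K\), a \(2\)-group \(\Gamma\) of permutations of \(K\), and maps \(s:K\to\{\pm1\}\) and \(u:K\to W\), such that
\[\sum_{k\in K}s(k)\,q(u(k))\neq0,\]
and such that for each projection \(p\), some \(g_p\in\Gamma\) has \(s\circ g_p=-s\) and \(p\circ u\circ g_p=p\circ u\). We say that \(\Psi\) \emph{reduces} to \(\Psi'\) if \(\Psi\) has a resolution whenever \(\Psi'\) does. We use two kinds of reduction.

\emph{Substitution.} Let \(\phi:W'\to W\) be linear. Suppose that for each projection \(p\) of \(\Psi\), the map \(p\circ\phi\) is a function of a single projection of \(\Psi'\). Suppose also that \(q\circ\phi\) is a nonzero multiple of \(q'\) plus a sum of terms, each a function of a single projection of \(\Psi'\). Then \(\Psi\) reduces to \(\Psi'\). Indeed, we replace \(u'\) by \(\phi\circ u'\), and note that a function of one projection has signed sum zero over any resolution.

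\emph{Doubling} along a set \(S\) of projections. Let \(\Psi'\) have the space of pairs \((w_0,w_1)\) with \(p(w_0)=p(w_1)\) for all \(p\in S\), the projections \(p(w_0)\) and \(p(w_1)\) for \(p\notin S\), and the form \(q(w_0)-q(w_1)\). Then \(\Psi\) reduces to \(\Psi'\). Indeed, given a resolution of \(\Psi'\) with \(u'=(u_0,u_1)\), put
\[K=K'\times\{0,1\},\qquad s(k,i)=(-1)^is'(k),\qquad u(k,i)=u_i(k),\]
and let \(\Gamma\) be the wreath product of \(\Gamma'\) with the group exchanging the two halves of \(K\). For \(p\in S\), let \(g_p\) exchange the halves. For \(p\notin S\), let \(g_p\) act on the \(i\)th half as the element associated with \(p(w_i)\).

A \emph{core} \(\cC\) is a system together with a surjective linear map \(y:W\to Y\). We fix a linear right inverse \(\iota\) of \(y\), and write \(\cC[y]\) for the system obtained by adding \(y\) as a projection. For \(m\geq3\), we write \(\cC^{(m)}\) for the system on
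\[\{(w,h_1,\dots,h_m)\in W\times Y^m:y(w)=h_1+\dots+h_m\}\]
with form \(q(w)\), whose projections are those of \(\cC\) and the \(m\) \emph{forgetful} projections \((h_j)_{j\neq i}\). Informally, this says that a function of \(y\) is known to be a polynomial of degree less than \(m\).

\begin{claim}\label{cl:split}
Suppose that a linear map \(\sigma:Y^m\to W\) has \(y(\sigma(h))=h_1+\dots+h_m\), and that for each projection \(p\) of \(\cC\), the map \(p\circ\sigma\) is independent of some \(h_i\). Then \(\cC[y]\) reduces to \(\cC^{(m)}\).
\end{claim}
\begin{proof}
Double along \(y\), and substitute \(w_0=w\) and \(w_1=\sigma(h)\). The form \(q(\sigma(h))\) is a sum of terms each involving at most two of the \(h_i\), and so each is a function of a forgetful projection.
\end{proof}

A \emph{tree} is built from the cube \(\{0,1\}^m\) by repeatedly gluing a new cube, at its vertex \(0\), to a \emph{free} vertex, that is, one lying in only one cube. The vertex \(\omega\) of the first cube has sign \(s(\omega)=(-1)^{|\omega|}\). When a cube is glued at \(v\), its vertex \(\omega\neq0\) gets sign \(-(-1)^{|\omega|}s(v)\). A \emph{labelling} assigns a vector \(y_v\) to each vertex so that the labels on each cube are an affine function of \(\omega\). By induction on the number of cubes, every polynomial \(F\) of degree less than \(m\) satisfies
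\begin{equation}\label{eq:tree}
\sum_{v\text{ free}}s(v)F(y_v)=0.
\end{equation}
Given a tree \(\tau\), let \(\cC\langle\tau\rangle\) be the following system. Its variables are a labelling by elements of \(Y\) and, for each free \(v\), an element \(w_v\in W\) with \(y(w_v)=y_v\). Its projections are the maps \(p(w_v)\) for projections \(p\) of \(\cC\), and its form is \(\sum_v s(v)q(w_v)\).

\begin{claim}\label{cl:tree}
For every tree \(\tau\), the system \(\cC^{(m)}\) reduces to \(\cC\langle\tau\rangle\).
\end{claim}
\begin{proof}
For \(i=1,\dots,m\) in turn, double along all copies of the projection that forgets \(h_i\). We end with variables \(h_i^0,h_i^1\) and \(w_\omega\), subject to \(y(w_\omega)=\sum_ih_i^{\omega_i}\), and with form \(\sum_\omega(-1)^{|\omega|}q(w_\omega)\). Every labelling of a cube can be written as \(\sum_ih_i^{\omega_i}\), with the \(h\)'s depending linearly on the labelling, so a substitution gives the claim for a single cube.

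It remains to reduce \(\cC\langle\tau\rangle\) to the system obtained by gluing a cube at a free vertex \(v\). Identify the cube containing \(v\) with \(\{0,1\}^m\) so that \(v=0\). Each of its vertices \(\omega\neq0\) is the root of a branch of \(\tau\), which is just \(\{\omega\}\) if \(\omega\) is free. Gluing preserves the sum of the signs of the free vertices, and this sum is zero. It follows that the signs of the free vertices in the branch at \(\omega\) add up to \((-1)^{|\omega|}s(v)\).

Substitute \(w_v=\iota(y_v)\). This removes the copy of \(\cC\) at \(v\), including its term in the form, and leaves \(y_v\) as a projection. Now double along \(y_v\). In the second copy, for each \(\omega\neq0\), substitute the label of \(\omega\) for every label in the branch at \(\omega\), and a single variable \(w_\omega\) for the variables at all its free vertices. The second copy becomes one cube glued at \(v\), and contributes \(-\sum_{\omega\neq0}(-1)^{|\omega|}s(v)q(w_\omega)\) to the form, as required.
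\end{proof}

We can now lower the degree. The idea is that \(F(2y)-2^kF(y)\) has no term of degree \(k\), whereas the same operation only multiplies \(q\) by \(4-2^k\).

\begin{claim}\label{cl:lower}
For \(k\geq3\), the system \(\cC^{(k+1)}\) reduces to \(\cC^{(k)}\).
\end{claim}
\begin{proof}
We build a tree of \((k+1)\)-dimensional cubes, labelled by vectors \(\alpha\in\mathbb Z_{\geq0}^k\). Whenever \(\sum\alpha_i\geq k+1\), there is a cube with label \(\alpha\) at \(0\), whose \(k+1\) edge directions are negatives of standard basis vectors, with repetition allowed, and whose labels are all nonnegative. Start with such a cube for \(\alpha=(2,\dots,2)\), and call its vertex \(0\) the root. Keep gluing such cubes at free vertices other than the root until all of these have \(\sum\alpha_i\leq k\). Each of them then has label \((1,\dots,1)\) or has some \(\alpha_i=0\). Applying \eqref{eq:tree} to \(F=\alpha_1\cdots\alpha_k\) shows that the signs of those labelled \((1,\dots,1)\) add up to \(-2^k\).

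Apply Claim \ref{cl:tree} to this tree. Given \((w,h)\) in the space of \(\cC^{(k)}\), substitute \(y_v=\sum_i\alpha_i(v)h_i\). Put \(w_v=2w\) at the root, \(w_v=w\) at the free vertices labelled \((1,\dots,1)\), and \(w_v=\iota(y_v)\) at the other free vertices. Everything at a vertex of the last kind is a function of one forgetful projection. The remaining projections are functions of projections of \(\cC\) at \(w\), and the remaining terms of the form add up to \((4-2^k)q(w)\).
\end{proof}

Once the degree is two, we can simplify the projections by a version of Euclid's algorithm. Let \(n\geq4\), and write elements of \(Z=\Q^n\times\Q^n\) as \((x,\xi)\). The \emph{standard} projections on \(Z\) are \(x\), \(\xi\), and, for \(k\neq l\),
\[(x_k,\xi_l),\qquad(x_k+x_l,\xi_k-\xi_l),\qquad(x_k-x_l,\xi_k+\xi_l).\]
Given a vector space \(Y\), let \(\cL\) be the smallest set of linear maps \(Z\to Y\) that contains each one that is a function of a standard projection, and that contains \(y_1+y_2+y_3\) whenever it contains the three \(y_i\) and their three pairwise sums.

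\begin{claim}\label{cl:euclid}
If \(v_k,v'_k\in Y\) satisfy \(\sum_kv_k\otimes v'_k=0\), then \(\sum_k(x_kv_k+\xi_kv'_k)\) lies in \(\cL\).
\end{claim}
\begin{proof}
For \(\ba,\bb\in\Q^n\), write \(\ba\sim\bb\) if \((\ba\cdot x)v+(\bb\cdot\xi)v'\in\cL\) for all \(v,v'\in Y\). The closure rule shows that for fixed \(\bb\), the vectors \(\ba\sim\bb\) form a subspace, and likewise for fixed \(\ba\). The relation is preserved by applying a signed permutation of the coordinates to both vectors. We also have \(e_k\sim e_l\) and \(e_k+e_l\sim e_k-e_l\) for \(k\neq l\). We show that \(\ba\sim\bb\) whenever \(\ba\cdot\bb=0\).

Let \(E(s,t)\) be the statement that \(te_k-se_l\sim se_k+te_l\) for \(k\neq l\). It is unaffected by exchanging \(s\) and \(t\), changing their signs, or multiplying both by a nonzero rational, and \(E(1,0)\) holds. Assume \(E(s,t)\), work in the first three coordinates, and put \(\bb=(s,t,-s-t)\). The vector \((1,1,1)=(e_1+e_3)+e_2\) is related to \(e_1-e_3\), and similarly to \(e_2-e_3\), and hence to \(\bb\). By \(E(s,t)\) we also have \((t,-s,0)\sim\bb\). Therefore
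\[(s+t,0,s)=s(1,1,1)+(t,-s,0)\sim\bb.\]
This vector is also related to \(e_2\), and so to \((s,0,-s-t)\), which gives \(E(s,s+t)\). By Euclid's algorithm, \(E(s,t)\) holds for all rationals \(s,t\). For general \(\bb\neq0\), it follows that \(b_le_k-b_ke_l\sim\bb\) for all \(k\neq l\), and these vectors span \(\bb^\perp\).

Now expand the \(v_k\) and \(v'_k\) in a basis \((z_i)\) of their span, so that our map becomes \(\sum_i(\ba_i\cdot x)z_i+\sum_j(\bb_j\cdot\xi)z_j\). The hypothesis says that \(\ba_i\cdot\bb_j=0\) for all \(i,j\). Hence each summand, and each sum of two summands, lies in \(\cL\). By the closure rule and induction, so does the sum of any number of them.
\end{proof}

We are ready for the first lemma.

\begin{replemma}{\ref{lem:moves}}
Let \(P\in\Lambda\otimes_\Q\Lambda\) be symmetric, with \(P(a,a)=0\) for all \(a\in A\). Then there is a rational combination \(D\) of displacements of moves such that \(T(D)=P\).
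\end{replemma}
\begin{proof}
Suppose not. Then some linear functional \(\beta:\Lambda\otimes_\Q\Lambda\to\Q\) vanishes on \(T(D)\) for every displacement \(D\), but not on \(P\). These tensors are all symmetric, so we may take \(\beta\) to be symmetric. Let \(\Phi\) be the system on \(\Lambda\) with form \(q(f)=\beta(f\otimes f)\) and projections \(f\mapsto f(a)\) for \(a\in A\).

It suffices to find a resolution of \(\Phi\). Given one, let \(X_k=u(k)\) and \(Y_k=0\) when \(s(k)=1\), and let \(X_k=0\) and \(Y_k=u(k)\) when \(s(k)=-1\). The permutation associated with \(a\) carries \(Y(a)\) to \(X(a)\), so this is a move. Its displacement \(D=\sum_ks(k)[u(k)]\) has \(\beta(T(D))\neq0\), a contradiction.

Let \(m=|A|+2\). For each \(a\in A\) in turn, we use Claim \ref{cl:split} to replace the projection \(f(a)\) by the forgetful projections of new variables \(h^a\in\R^m\) with sum \(f(a)\). Here the core is the rest of the current system, with \(y=f(a)\). To define \(\sigma\), choose \(f_1,\dots,f_m\in\Lambda\) with \(f_i(a)=1\), such that each \(a'\in A\setminus\{a\}\) is a zero of some \(f_i\). Put \(f=\sum h_if_i\), and put \(h^{a'}=(f(a'),0,\dots,0)\) for each \(a'\) already treated. Next, we apply Claim \ref{cl:lower} repeatedly for each \(a\), again taking the rest of the system as the core, until every \(h^a\) has just three entries.

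Now write \(P=\sum_{k=1}^ng_k\otimes g'_k\), where \(n\geq4\) is a power of two. Substitute \(f=\sum_k(x_kg_k+\xi_kg'_k)\), and restrict the entries of \(h^a\) to the image \(Y_a\) of the map \((x,\xi)\mapsto f(a)\). Since \(P(a,a)=0\), Claim \ref{cl:euclid} shows that this map lies in \(\cL\), with \(Y=Y_a\).

Each use of the closure rule corresponds to a three-dimensional cube with labels \(\sum_i(1-\omega_i)y_i\). Hence there is a tree, labelled by linear maps \(Z\to Y_a\), in which one free vertex has label \(f(a)\), and the label of every other free vertex is a function of a standard projection. Apply Claim \ref{cl:tree} with the rest of the system as the core. Substitute \(w_v=w\) at the first of these vertices, and \(w_v=\iota(y_v)\) at the others. The effect is to remove \(h^a\) and its forgetful projections, and to add the standard projections. After doing this for every \(a\), we have reduced \(\Phi\) to the system on \(Z\) with form \(q(f)\) and only the standard projections.

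This last system has an explicit resolution. Identify \([n]\) with a vector space over \(\mathbb F_2\), and put
\[K=[n]\times\{\pm1\}^2,\qquad u(k,\sigma,\sigma')=(\sigma e_k,\sigma'e_k),\qquad s(k,\sigma,\sigma')=\sigma\sigma'.\]
The signed sum of the form is \(8\beta(P)\neq0\). Let \(\Gamma\) consist of the maps that change the two signs in a way depending only on the index \(k\), and then translate the index. This is a \(2\)-group. For the projection \(x\) we change \(\sigma'\), and for \(\xi\) we change \(\sigma\). For \((x_k,\xi_l)\) we change \(\sigma'\) at index \(k\) and \(\sigma\) at all other indices. For \((x_k+x_l,\xi_k-\xi_l)\) we change \(\sigma'\) and translate by \(k+l\), and for \((x_k-x_l,\xi_k+\xi_l)\) we change \(\sigma\) and translate by \(k+l\). Each of these maps reverses \(s\) and preserves the corresponding projection of \(u\).
\end{proof}

\subsection{Applying moves}

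\begin{replemma}{\ref{lem:kriz}}
Let a finite \(2\)-group \(\Gamma\) act on a finite set \(\Omega\). For all \(r,n\) and \(\eps>0\), there are \(N,e\) with \(ne\geq(1-\eps)N\) such that every \(r\)-colouring \(\chi\) of \(\Omega^N\) admits a map \(\phi:\Omega^n\to\Omega^N\) with the following properties. For each \(i\in[n]\), exactly \(e\) coordinates of \(\phi\) are of the form \(x\mapsto\gamma x_i\) with \(\gamma\in\Gamma\), and the remaining \(N-ne\) coordinates are constant. Moreover, \(\chi(\phi(x))\) depends only on the orbits of \(x_1,\dots,x_n\).
\end{replemma}
\begin{proof}
Call an equivalence relation on \(\Omega\) \emph{attainable} if the statement holds with its classes in place of the orbits. Equality is attainable.

To show that a relation is attainable, it is enough to treat \(n=1\). Indeed, choose \(N_i,e_i\) successively from that case, for \(r^{|\Omega|^{N_1+\dots+N_{i-1}+n-i}}\) colours. Given a colouring \(\chi\) of \(\prod_i\Omega^{N_i}\), find \(\phi_n,\dots,\phi_1\) in turn, by colouring \(z\in\Omega^{N_i}\) with the function
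\[(z_1,\dots,z_{i-1},x_{i+1},\dots,x_n)\mapsto\chi\bigl(z_1,\dots,z_{i-1},z,\phi_{i+1}(x_{i+1}),\dots,\phi_n(x_n)\bigr).\]
Then \((\phi_1,\dots,\phi_n)\) is as required, except that the \(e_i\) may differ. To correct this, put \(e=\prod e_i\) and repeat each coordinate of the \(i\)th block \(e/e_i\) times.

Now suppose that \(\approx\) is attainable, that \(\sigma\in\Gamma\) preserves \(\approx\), and that \(\sigma^2y\approx y\). We claim that the relation obtained by merging the classes of \(y\) and \(\sigma y\) is attainable. Choose \(k\) so that \(n=2k+r-1\) satisfies \(2k\geq(1-\eps)n\), and let \(\phi:\Omega^n\to\Omega^N\) be given by \(\approx\). Colour each \(k\)-set \(S\subset[n]\) by the value of \(\chi\circ\phi\) at the point that is \(\sigma y\) on \(S\) and \(y\) elsewhere. By Theorem \ref{thm:kneser}, two disjoint sets \(S,S'\) get the same colour. Let \(\psi(x)\in\Omega^n\) be \(\sigma x\) on \(S\), \(x\) on \(S'\), and \(y\) elsewhere. Then \(\chi\circ\phi\circ\psi\) is constant on the classes of \(\approx\), and agrees at \(y\) and \(\sigma y\). Exactly \(2ke\geq(1-\eps)^2N\) coordinates of \(\phi\circ\psi\) have the form \(\gamma x\), and the rest are constant. This proves the claim.

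Finally, take a chain of subgroups \(1=\Gamma_0<\dots<\Gamma_j=\Gamma\), each of index two in the next. Any \(\sigma\in\Gamma_{i+1}\setminus\Gamma_i\) permutes the orbits of \(\Gamma_i\) as an involution. Merging the exchanged pairs one at a time gives the orbits of \(\Gamma_{i+1}\), and \(\sigma\) preserves every intermediate relation.
\end{proof}

\begin{replemma}{\ref{lem:transport}}
Let \(\nu_1,\dots,\nu_J\) be \(r\)-unavoidable. For each \(j\), let \(\delta_j\) be a rational combination of displacements of moves, all of whose columns have positive mass under both \(\nu_j\) and \(\nu_j+\delta_j\). Then \(\nu_1+\delta_1,\dots,\nu_J+\delta_J\) is \(r\)-unavoidable.
\end{replemma}
\begin{proof}
We first take one small step. Let \((X,Y)\) be a move of length \(K\), with group \(\Gamma\) and displacement \(D\). Put \(p=\prod_k\nu_1(Y_k)\), and let \(\theta\) be a rational with \(0\leq\theta\leq p/2K\). We show that the list stays \(r\)-unavoidable when \(\nu_1\) is replaced by \(\nu_1+\theta D\).

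Take \(N_0,\lambda_0\) for the original list, with \(\lambda_0\) close to \(1\), and in particular \(\lambda_0^K\geq1/2\). Let \(\Omega=\Sigma^K\). Define \(\psi:\Sigma^{N_0}\to\Omega^n\) by listing the blocks \((x_{j_1},\dots,x_{j_K})\) for all \((j_1,\dots,j_K)\in[N_0]^K\). We list each block the same number of times, chosen so that \(K\lambda_0\theta n\) is an integer. Let \(N,e\) be given by Lemma \ref{lem:kriz}.

Given an \(r\)-colouring \(\chi\) of \(\Sigma^{KN}=\Omega^N\), take \(\phi\) from that lemma. The colouring \(\chi\circ\phi\circ\psi\) has a monochromatic word \(w\) of type \(\nu_j\) up to \(\lambda_0\), for some \(j\). Applying \(\psi\) to its rows gives a word \(w'\) of the same type, made of \(n\) blocks. If \(j=1\), the proportion of these blocks that equal \(Y\) is at least \(\lambda_0^Kp\geq K\lambda_0\theta\). In that case we change exactly \(K\lambda_0\theta n\) of them to \(X\), which adds \(\lambda_0\theta D\) to the type. In every row, each block stays in its \(\Gamma\)-orbit, so the points \(\phi(w'(a))\) still have the same colour. They are the rows of a word consisting of \(e\) permuted copies of each block of \(w'\), together with constant columns. This word has the required type up to \(\lambda=\lambda_0ne/N\), which is as close to \(1\) as we wish.

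For the general case, treat one \(j\) at a time. By reversing moves, write \(\delta_j=\sum_ic_iD_i\) with \(c_i\geq0\). For a large integer \(M\), add \(c_iD_i/M\) for each \(i\) in turn, and repeat this \(M\) times. Every intermediate measure is within \(O(1/M)\) of the segment from \(\nu_j\) to \(\nu_j+\delta_j\), on which the masses of the relevant columns are bounded away from zero. Hence every step is small enough when \(M\) is large.
\end{proof}

\subsection{The starting type}

\begin{replemma}{\ref{lem:gauss}}
Let \(A\) have certificate \(P\), with \(|A|\geq2\), and let \(R_1>\rho(A)\) and \(\eta>0\). There are even, finitely supported, rational probability measures \(\nu_0,\nu_1\) on \(\Lambda\), and a rational combination \(\delta\) of displacements of moves, such that:
\begin{enumerate}
\item[\textup{(a)}] \(\nu_1\) is supported on constants, \(G(\nu_1)<R_1^2\), and \(G(\nu_0)(a,a)<\eta\) for all \(a\in A\);
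\item[\textup{(b)}] \(T(\delta)=tP\) for some rational \(t>1\);
\item[\textup{(c)}] all columns of these moves have positive mass under both \(\nu_1*\nu_0\) and \(\nu_1*\nu_0+\delta\).
\end{enumerate}
\end{replemma}
\begin{proof}
Choose \(0<R_0<R_1\) and \(t_0>1\) with \(t_0\rho(A)^2<R_0^2\), so that \(R_0^2+t_0\overline P\) is positive definite. Take \(D\) from Lemma \ref{lem:moves}. It has total mass zero, and by averaging it with its image under \(f\mapsto-f\) we may assume that it is even.

The columns of its moves, the constant function \(\one\), and the coordinate functions generate a subgroup of \(\Lambda\), which we identify with \(\mathbb Z^k\). This identifies \(\Q^k\) with a subset of \(\Lambda\), and the inclusion extends to an \(\R\)-linear surjection \(\pi:\R^k\to\Lambda\). Now \(P=\sum D(f)ff^{\mathsf T}\) is a symmetric \(k\times k\) matrix, whose image under \(\pi\) is \(\overline P\). Put \(J=R_0^2\one\one^{\mathsf T}\). Then \(J+t_0P\) is positive definite on \((\ker\pi)^\perp\).

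We first solve a continuous version of the problem. Write \(\gamma_C\) for the centred Gaussian density with covariance \(C\). Let \(C_0\) be a small positive multiple of the identity plus a large multiple of the orthogonal projection onto \(\ker\pi\). We may arrange that \(\int\gamma_{C_0}(x)\,(\pi x)(a)^2\,dx<\eta\) for all \(a\in A\), and that both \(C_1=C_0+J\) and \(C_1+t_0P\) are positive definite. Put
\[\Delta=\tfrac12\sum_{i,j}P_{ij}\partial_i\partial_j,\qquad\psi=\int_0^{t_0}\gamma_{C_1+sP}\,ds.\]
Since \(\frac{d}{ds}\gamma_{C_1+sP}=\Delta\gamma_{C_1+sP}\), we have \(\Delta\psi=\gamma_{C_1+t_0P}-\gamma_{C_1}\). Also \(\int\psi=t_0\).

Let \(C_2\) be so large a multiple of the identity that \(\psi\) and \(\nabla\psi\) are \(o(\gamma_{C_2+J})\) at infinity. Choose \(\zeta>0\) so small that \((1-\zeta)t_0>1\), and that \(\varphi_0=(1-\zeta)\gamma_{C_0}+\zeta\gamma_{C_2}\) still has \(\int\varphi_0(x)\,(\pi x)(a)^2\,dx<\eta\) for all \(a\in A\). The convolution of \(\varphi_0\) with the Gaussian measure of covariance \(J\), which lives on the line \(\R\one\), is
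\[\varphi=(1-\zeta)\gamma_{C_1}+\zeta\gamma_{C_2+J}.\]
Fix a smooth, compactly supported \(\kappa:\R^k\to[0,1]\) equal to \(1\) on the unit ball. For \(L\geq1\), put \(\kappa_L(x)=\kappa(x/L)\) and \(\psi_1=(1-\zeta)\kappa_L\psi\). Then
\[\varphi+\Delta\psi_1=(1-\zeta)\bigl((1-\kappa_L)\gamma_{C_1}+\kappa_L\gamma_{C_1+t_0P}+\mathrm{err}\bigr)+\zeta\gamma_{C_2+J},\]
where the error vanishes for \(|x|<L\) and is \(O(\psi+|\nabla\psi|)\), uniformly in \(L\). So we may fix \(L\) such that \(\varphi+\Delta\psi_1>0\) everywhere and \(\int\psi_1>1\).

We now discretise. For a large integer \(M\) and \(x\in M^{-1}\mathbb Z^k\), let \(D_x\) be the image of \(D\) under \(f\mapsto x+f/M\). It is a rational combination of displacements of moves, and \(T(D_x)=P/M^2\). Put \(\delta=\sum_xc_xD_x\), where \(c_x=M^{2-k}\psi_1(x)\) and we omit zero terms. The columns of the moves involved lie in a compact set \(\Omega\) independent of \(M\). As \(M\to\infty\), we have \(t=M^{-2}\sum_xc_x\to\int\psi_1>1\). Taylor's theorem gives
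\[M^k\delta(z)=M^2\sum_fD(f)\,\psi_1(z-f/M)=\Delta\psi_1(z)+O(1/M),\]
uniformly for \(z\in M^{-1}\mathbb Z^k\).

For a large \(U\), let \(\nu_0\) be the probability measure proportional to \(\varphi_0\) on the points of \(M^{-1}\mathbb Z^k\) of norm at most \(U\). Let \(\nu_1\) give the point \(s\one\) mass proportional to \(e^{-s^2/2R_0^2}\), for \(s\in M^{-1}\mathbb Z\) with \(|s|\leq U\). If we take first \(U\) and then \(M\) large, Riemann sums show that (a) holds, and that \(M^k(\nu_1*\nu_0)\) is uniformly as close as we wish to \(\varphi\) on \(\Omega\cap M^{-1}\mathbb Z^k\). Both \(\varphi\) and \(\varphi+\Delta\psi_1\) are bounded away from zero on \(\Omega\), so (c) holds.

Conditions (a), (c), and \(t>1\) amount to finitely many strict inequalities. We may therefore perturb the \(c_x\) and the masses of \(\nu_0,\nu_1\) to rationals, keeping the latter even probability measures. Then \(T(\delta)=tP\), which is (b).
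\end{proof}

\subsection{Large components}

\begin{replemma}{\ref{lem:component}}
For every finite bipartite multigraph \(\cG\) with edge set \(\cF\) and every \(c>0\), there is an integer \(K\) with the following property. For every \(n\), each \(E\subset\cF^n\) with \(|E|\geq c|\cF|^n\) contains an edge \(\bF=(F_1,\dots,F_n)\) such that, for all but at most \(K\) indices \(i\), every right vertex in the component of \(F_i\) in \(\cG\) is the \(i\)th coordinate of some right vertex in the component of \(\bF\) in \(E\).
\end{replemma}
\begin{proof}
By averaging, \(E\) has density at least \(c\) in some product of \(n\) components of \(\cG\). We restrict to this product, and let \((X,Y)\) be the left and right ends of a uniformly random edge in it.

We use the hypercontractive inequality of Ahlswede and G\'acs \cite{ag}: there is a \(p\in(1,2)\), depending only on \(\cG\), such that
\[\|\mathbb E[g(Y)\mid X]\|_2\leq\|g(Y)\|_p\qquad\text{for all }g\geq0.\]
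For completeness we recall why this holds. On a single component, connectedness makes conditional expectation a strict \(L^2\) contraction on functions of mean zero. Among functions of mean one, a second-order expansion gives the inequality on a fixed neighbourhood of the constant function for all \(p\) close to \(2\), and compactness gives it elsewhere. Minkowski's inequality then carries it to products.

Let \(S_j\) and \(T_j\) be the left and right vertex sets of the components of \(E\). By this inequality and Cauchy--Schwarz,
\[c\leq\sum_j\mathbb P(X\in S_j)^{1/2}\,\mathbb P(Y\in T_j)^{1/p}\leq\max_j\mathbb P(Y\in T_j)^{1/p-1/2}.\]
So some \(T_j\) has probability at least a positive constant depending only on \(\cG\) and \(c\). If its projections to \(k\) of the factors each miss a right vertex, then its probability is at most \((1-1/|\cF|)^k\). This bounds \(k\), and any edge of that component will serve as \(\bF\).
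\end{proof}

\section{Proof of Theorem \ref{thm:finite}}

We prove slightly more, namely that the sphere may be centred at the origin, with some tensor norm constant on \(C\). By Observation \ref{obs:norm}(i), this makes \(C\) Ramsey.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We may assume that \(|A|\geq2\). Let \(P\) be a certificate for \(A\), and let \(n\) be given by Theorem \ref{thm:hj}. Choose \(R_1>\rho(A)\) and a rational \(\tau>0\) such that \(R_1^2+n\tau R^2<R^2\). In particular, \(n\tau<1\).

Take \(\nu_0,\nu_1,\delta,t\) from Lemma \ref{lem:gauss}. The form \(\tau(R^2+\overline P)\) is positive definite, and \(A\) is affinely spanning. So if \(\eta\) is small enough, the form remains positive definite after subtracting \(G(\nu_0)\), and there is a basis \(y\) of \(\Lambda\) such that
\begin{equation}\label{eq:complete}
G(\nu_0)(a,b)+y(a)\cdot y(b)=\tau\bigl(R^2+\overline P(a,b)\bigr).
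\end{equation}
By Observation \ref{obs:norm}(ii), there is a tensor norm \(H'\) for which
\begin{equation}\label{eq:balance}
T(\nu_0)(a,a)+H'(y(a))\text{ is constant on }A.
\end{equation}

Our letters will be vectors in \(\R\times(\R^{d+1})^n\). Let \((u_k)\) and \((v_k)\) be words of types \(\nu_1\) and \(\nu_0\), so that the \(u_k\) are constants. To each \(\alpha\in A^n\) we associate the sequence of letters
\[x(\alpha)=\Bigl(u_k+\sum_{i=1}^nv_{k_i}(\alpha_i);\ y(\alpha_1),\dots,y(\alpha_n)\Bigr)_{k,k_1,\dots,k_n}.\]
A line \(\ell\) gives a word with rows \(x(\ell(a))\). Its columns have the form \((f;y\circ\ell_1,\dots,y\circ\ell_n)\) with \(f\in\Lambda\). For a given \(\ell\), we identify such a column with \(f\); note that this takes moves to moves. The type \(\nu_\ell\) of this word is the convolution of \(\nu_1\) with the images of \(\nu_0\) under the \(n\) maps \(f\mapsto f\circ\ell_i\). Let \(j_\ell\geq1\) be the number of \(\ell_i\) that are the identity. Then \(\nu_\ell=\nu_1*\nu_0*\mu_\ell\) for some even rational probability measure \(\mu_\ell\). Put
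\[\theta_\ell=(1-j_\ell\tau)/t\in(0,1),\qquad\delta_\ell=\theta_\ell\,\delta*\mu_\ell.\]
This is a rational combination of displacements of translates of the moves in \(\delta\). By Lemma \ref{lem:gauss}(c), their columns have positive mass under both \(\nu_\ell\) and \(\nu_\ell+\delta_\ell=(\nu_1*\nu_0+\theta_\ell\delta)*\mu_\ell\).

Let \(\Sigma\) be the finite set of letters used by all these columns. Theorem \ref{thm:hj} says that the list of the \(\nu_\ell\) is \(r\)-unavoidable, with \(\lambda=1\). By Lemma \ref{lem:transport}, so is the list of the \(\nu_\ell+\delta_\ell\). Take \(N\) and \(\lambda\) for this second list, with \(\lambda\) close to \(1\), and consider any word \(w\) of length \(N\) with type \(\nu_\ell+\delta_\ell\) up to \(\lambda\).

Since \(T\) is additive under convolution of even probability measures, and \(\delta\) has total mass zero, we have
\begin{equation}\label{eq:moment}
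T(\nu_\ell+\delta_\ell)(a,b)=T(\nu_1)+\sum_{i=1}^nT(\nu_0)\bigl(\ell_i(a),\ell_i(b)\bigr)+(1-j_\ell\tau)P(a,b),
\end{equation}
where \(T(\nu_1)\) is a constant. By \eqref{eq:complete}, the \(i\)th term of the sum and the component \(y\circ\ell_i\) together contribute \(\tau R^2\) to inner products if \(\ell_i\) is constant, and \(\tau(R^2+\overline P)\) otherwise. Therefore
\[\frac{w(a)\cdot w(b)}{\lambda N}=\overline P(a,b)+G(\nu_1)+n\tau R^2+c,\qquad0\leq c\leq\frac{1-\lambda}{\lambda}\max_{\sigma\in\Sigma}|\sigma|^2,\]
where \(c\) comes from the additional constant columns and does not depend on \(a,b\). So after scaling by \((\lambda N)^{-1/2}\), the rows of \(w\) form a congruent copy of \(A\). If \(\lambda\) is close enough to \(1\), they have norm less than \(R\).

Finally, give the letter \((s;z_1,\dots,z_n)\) the value \(s\otimes s+\sum_iH'(z_i)\), and sum over the \(N\) positions to obtain a tensor norm \(H\). By \eqref{eq:balance}, \eqref{eq:moment}, and \(P(a,a)=0\), the value \(H(w(a))\) does not depend on \(a\in A\). Hence every \(r\)-colouring of \((\lambda N)^{-1/2}\Sigma^N\) has a monochromatic copy of \(A\) inside a single level set of \(H\), whose points all have the same norm, less than \(R\). One of these level sets \(C\) must satisfy \(C\xto{r}A\), as otherwise we could colour each of them separately to avoid such copies. Appending a constant coordinate places \(C\) on the sphere of radius \(R\) about the origin, and \(H\) extends to a tensor norm that is still constant on it.
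\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We colour copies of \(B\) by a pair of points that share a colour, as in \cite{gst,sagdeev}, and multiply their coordinates by unit vectors, as in Sagdeev's construction \cite[Section 2]{sagdeev}. Lemma \ref{lem:component} takes the place of his use of the Hales--Jewett theorem, and allows us to vary almost all of these unit vectors at once.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that \(|A|,|B|\geq2\), and that \(B\) affinely spans its ambient space. In this proof, columns are affine functions on that space. We fix \(\eta\in(0,1)\) and a positive definite form \(G(b,b')=b\cdot b'+c\) as follows. If \(B\) is spherical, we put its circumcentre at the origin, take \(c=R^2-\rho(B)^2\), and choose \(\eta\) with \((1-\eta)R>\rho(A)\). Otherwise we take \(\eta=1/2\) and \(c>4|B|\rho(A)^2\).

We first construct a family of copies of \(B\). Write \((1-\eta)G(b,b')=\sum_jf_j(b)f_j(b')\). For each \(j\) and each ordered pair of distinct points \(b,b'\in B\), choose a column \(f_{j,b,b'}\) that equals \(f_j(b)\) at \(b\) and vanishes at \(b'\). For a large integer \(M\), form a list consisting of \(M\) copies of each \(f_j/\sqrt M\), which we call the \emph{main} columns, and one copy of each \(f_{j,b,b'}/\sqrt M\). Let \(m\) be the length of this list, and let \(\cF\) be the set of its \(m!\) orderings, regarded as words. The columns that are not main contribute \(O(1/M)\) to inner products. So for large \(M\) there is a basis \(y\) of the affine functions such that every \(F\in\cF\) satisfies
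\begin{equation}\label{eq:frame}
F(b)\cdot F(b')+y(b)\cdot y(b')=G(b,b').
\end{equation}

For distinct \(b,b'\in B\), let \(\cG_{b,b'}\) be the bipartite multigraph in which each \(F\in\cF\) is an edge from the left vertex \(F(b)\) to the right vertex \(F(b')\). Suppose that \(F\) has a main column \(f_j/\sqrt M\) in position \(q\). Exchanging it with \(f_{j,b,b'}/\sqrt M\) leaves \(F(b)\) unchanged. Hence
\begin{equation}\label{eq:erase}
\text{the component of \(F\) in \(\cG_{b,b'}\) has a right vertex whose \(q\)th coordinate is zero.}
\end{equation}

Choose \(K\) so that Lemma \ref{lem:component} holds for all these graphs with density \(|B|^{-2}\), and let \(n\) be a perfect square with \(K\leq\eta n\). For \(b\in B\), define \(\lambda_b>0\) by
\[\lambda_b^2\cdot\frac{n-K}{n}\,(1-\eta)\,G(b,b)=1.\]
There is a Ramsey set \(A^*\) with \(\rho(A^*)<1\) that contains a copy of every \(\lambda_bA\). Indeed, if \(B\) is spherical, then the \(\lambda_b\) are all equal and at most \(1/((1-\eta)R)\), so we take \(A^*=\lambda_bA\). Otherwise \(\lambda_b^2\leq4/c\), and we take \(A^*=\prod_b\lambda_bA\).

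Put \(r=|B|^{2|\cF|^n}\). Using Theorem \ref{thm:finite}, choose sets \(Z_{iq}\) of unit vectors, for \(i\in[n]\) and \(q\in[m]\), such that every \(r\)-colouring of \(\prod Z_{iq}\) is constant on some product \(\prod A_{iq}\) of copies \(A_{iq}\subset Z_{iq}\) of \(A^*\). This is the usual product argument: we choose the sets in order, each a witness for \(r^k\) colours, where \(k\) is the size of the product of the earlier ones. For \(\bF=(F_1,\dots,F_n)\in\cF^n\), \(z\in\prod Z_{iq}\), and \(b\in B\), put
\[\bF_z(b)=\Bigl(\bigl(n^{-1/2}F_i(b)_q\,z_{iq}\bigr)_{i,q},\ y(b)\Bigr),\]
and let \(C\) be the set of all these points. By \eqref{eq:frame} we have \(\bF_z(b)\cdot\bF_z(b')=G(b,b')\). So each \(\bF_z(B)\) is a copy of \(B\), and if \(B\) is spherical, then \(C\) lies on the sphere of radius \(R\) about the origin.

Now let \(\chi\) be a colouring of \(C\) with no rainbow copy of \(B\). For each \(\bF\) and \(z\), choose an ordered pair of distinct points \(b,b'\) with \(\chi(\bF_z(b))=\chi(\bF_z(b'))\). Colouring \(z\) by the resulting function of \(\bF\) uses at most \(r\) colours. So we may restrict \(z\) to a product \(\prod A_{iq}\) on which the chosen pair depends only on \(\bF\). Some pair \((b,b')\) is chosen for a set \(E\subset\cF^n\) of density at least \(|B|^{-2}\). Let \(\bF\in E\) be given by Lemma \ref{lem:component} for \(\cG_{b,b'}\), and let \(I\) be a set of exactly \(n-K\) indices for which its conclusion holds.

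For fixed \(z\), each left or right vertex of \(E\) determines a point of \(C\), and the two ends of any edge of \(E\) determine points of the same colour. So \(\bF_z(b)\) has the colour of the point determined by any vertex in the component of \(\bF\). Let \(i\in I\), and let \(q\) be the position of a main column of \(F_i\). By \eqref{eq:erase} and the choice of \(\bF\), this component has a right vertex whose \((i,q)\) entry is zero. The point that it determines does not depend on \(z_{iq}\), and hence neither does \(\chi(\bF_z(b))\).

Let these \(z_{iq}\) run simultaneously through copies of \(\lambda_bA\) inside the sets \(A_{iq}\), and fix all the others. The points \(\bF_z(b)\) so obtained have the same colour. They form a scaled copy of \(A\), with squared scale
\[\lambda_b^2\sum_{i\in I}\ \sum_{q\text{ main in }F_i}\frac{F_i(b)_q^2}{n}=\lambda_b^2\cdot\frac{n-K}{n}\,(1-\eta)\,G(b,b)=1.\]
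Thus \(C\MRto(A,B)\).

It remains to show that \(C\) is Ramsey when \(B\) is. Let \(E_0=\sum f\otimes f\), summed over our list of \(m\) columns. By \eqref{eq:frame} and Observation \ref{obs:norm}(ii), applied to \(B\), there is a tensor norm \(H'\) for which \(E_0(b,b)+H'(y(b))\) is constant on \(B\). By the previous section, we may assume that some tensor norm \(H_{iq}\) takes a constant value \(c_{iq}\) on \(Z_{iq}\), and then \(\overline{c_{iq}}=1\). Let \(c_*\in\T\) be the product of all the \(c_{iq}\), and let \(c'_{iq}\) be the same product with \(c_{iq}\) omitted. Then
\[H\bigl((v_{iq}),v\bigr)=\sum_{i,q}c'_{iq}H_{iq}(v_{iq})+c_*H'(v)\]
is a tensor norm. Since \(n^{-1/2}\) is rational, we have
\[H(\bF_z(b))=c_*\bigl(E_0(b,b)+H'(y(b))\bigr),\]
which is the same at every point of \(C\). By Observation \ref{obs:norm}(i), \(C\) is Ramsey.
\end{proof}

\section{Concluding remarks}

To obtain \(C\xto{r}A\) in Theorem \ref{thm:finite}, we used nothing about \(A\) except that it has a certificate. Our argument therefore also gives a new proof of the harder direction of Theorem \ref{thm:criterion}, without the free groups and ultrafilters of \cite{openai}. The only finite groups it needs are \(2\)-groups.

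Theorem \ref{thm:main} determines the sets \(A\) that can be forced against every rainbow target \(B\), but it does not characterise the canonically Ramsey sets, where only \(B=A\) is required. That problem remains open. Sagdeev \cite{sagdeev} has announced that the nonspherical set \(\{0,1,2\}\) is canonically Ramsey, so the two classes differ in Euclidean space. We do not know whether they also differ on spheres.

\begin{question}
Suppose that \(A\) is spherical, and that for every \(R>\rho(A)\), some sphere \(S\) of radius \(R\) has \(S\MRto(A,A)\). Must \(A\) be Ramsey?
\end{question}

Our proof gives very poor bounds on the dimension. It also gives no density statement, because Lemma \ref{lem:kriz} offers no control over which colour survives.

\begin{question}
Let \(A\) be Ramsey, let \(R>\rho(A)\), and let \(\eps>0\). Is there a finitely supported probability measure on a sphere of radius \(R\) such that every set of measure at least \(\eps\) contains a copy of \(A\)?
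\end{question}

\end{document}
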